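# Darboux transformation and classification of rogue waves for the multi-component complex short pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all rogue waves of the focusing and defocusing $n$-component complex short pulse equation on a nondegenerate plane wave. A rogue wave is defined only by algebraic decay to the background. We prove that every such solution is rational in the hodograph variables and is produced by a Darboux matrix. The rogue waves correspond bijectively to the points of a product of affine Grassmannians, with one factor for each baseband unstable mode. Hence they exist if and only if the background has baseband modulational instability. For the coupled equation, the Darboux transformation of Feng and Ling generates all of them. We also find the backgrounds that carry triple-root rogue waves and the defocusing backgrounds that carry none.

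## 1. Introduction

Rogue waves of the nonlinear Schrödinger (NLS) equation rise from a plane wave and return to it in every direction of space-time. The simplest is Peregrine's solution [1], and the Darboux transformation (DT) gives such solutions of any order [2]. Coupled NLS equations have further families, attached to roots of higher multiplicity [3], and have rogue waves even in the defocusing regime [4]. From exact solutions and numerical evidence, Baronio et al. [4, 5] proposed that rogue waves exist exactly when the modulational instability (MI) extends to arbitrarily long modulations, which is called baseband MI. Exact formulas alone cannot show that a list of rogue waves is complete, or that a background has none.

For ultra-short pulses the NLS equation is replaced by the complex short pulse equation [6, 7, 8]. Its $n$-component form is

$$q_{j,xt}+q_j+\frac{\kappa}{2}\left(|q|^2q_{j,x}\right)_x=0,\qquad |q|^2=\sum_{j=1}^n|q_j|^2, \tag{1}$$

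where $\kappa=1$ is focusing and $\kappa=-1$ is defocusing. For $n=2$ this is the coupled complex short pulse (CCSP) equation. The hodograph transformation $\mathrm dx=\rho\,\mathrm dy-\frac\kappa2|q|^2\mathrm ds$, $t=-s$, relates (1) to the dispersionless system

$$q_{j,ys}=\rho q_j,\qquad \rho_s=-\frac\kappa2(|q|^2)_y. \tag{2}$$

As in [9], a smooth solution of (2) is regarded as a parametric solution of (1). It is classical if $\rho>0$, and has cusps or loops otherwise.

Put $q_{-j}=\bar q_j$. System (2) is the compatibility condition of the Lax pair

$$\begin{aligned}
\chi_s&=\lambda\eta,& \eta_s&=-\lambda\chi-\tfrac\kappa2\textstyle\sum_{\pm j}q_{-j}f_j,& f_{j,s}&=q_j\eta,\\
\lambda\chi_y&=-\rho\eta-\tfrac\kappa2\textstyle\sum_{\pm j}q_{-j,y}f_j,& \lambda\eta_y&=\rho\chi,& \lambda f_{j,y}&=q_{j,y}\chi,
\end{aligned} \tag{3}$$

where $\sum_{\pm j}$ runs over $j=\pm1,\dots,\pm n$. This is a form of the vector sine-Gordon Lax pair (see [10]). It preserves the bilinear form $\langle\psi,\psi'\rangle=\chi\chi'+\eta\eta'+\frac\kappa2\sum_{\pm j}f_jf'_{-j}$.

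Our background is the plane wave

$$q_j^0=\alpha_j\mathrm e^{\mathrm i\varphi(\beta_j)},\qquad \rho=1,\qquad \varphi(z)=zs-\frac yz,$$

with $\alpha_{-j}=\alpha_j$ and $\beta_{-j}=-\beta_j$. Throughout we assume that it is nondegenerate:

$$\alpha_j>0,\qquad \beta_1^2,\dots,\beta_n^2\ \text{are positive and distinct},\qquad \sigma:=1+\kappa\sum_{j=1}^n\frac{\alpha_j^2}{\beta_j^2}\ne0. \tag{4}$$

Write $p=(y,s)$, $r=|p|$ and $u_j=q_j/q_j^0$.

**Definition.** A *rogue wave* is a smooth solution of (2) on $\mathbb R^2$ such that, as $r\to\infty$,

$$u_j\to1,\qquad |\rho-1|+\sum_j\Big(\big||u_j|-1\big|+|\nabla u_j|\Big)=O(r^{-a}), \tag{5}$$

for some $a>1$ if $\kappa=1$, or some $a>3/2$ if $\kappa=-1$. The plane wave counts as the trivial rogue wave.

Thus we ask only that the local intensities, frequencies and wave numbers approach those of the background. No rationality, symmetry or spectral condition is assumed.

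**Remark 1.** Classical solutions of (1) with the same decay of $|u_j|-1$ and $\nabla u_j$ in $(x,t)$ are included. The function $S=1+\kappa|q_x|^2$ satisfies $S_t+\frac\kappa2|q|^2S_x+\kappa(|q|^2)_xS=0$ and tends to $\sigma$, so it never vanishes. With $\rho=(\sigma/S)^{1/2}$, the hodograph map is a diffeomorphism that differs from a linear map by a function with gradient $O(r^{-a})$. This gives (5).

Feng and Ling [9] constructed the DT of the CCSP equation, obtained first-order rogue waves and related them to baseband MI. Higher-order rogue waves for $n=1$ are in [11], and first-order ones for mixed signs are in [12]. Inverse scattering, soliton interactions and soliton resolution have been developed for vanishing boundary conditions [13, 14, 15]. To our knowledge, no completeness or nonexistence theorem for rogue waves of (1) has been published, even for $n=1$. The closest result in spirit is that of Liu, Wei and Yang [16], who used the robust inverse scattering transform [17] to prove that lump-type travelling waves of the KP-I equation are rational.

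We prove completeness for (1), for every $n$ and both signs of $\kappa$. Several tools are borrowed: the integral equations of Beals and Coifman [18], the description of rational solutions by local conditions on a Baker function [19], the residue pairing of the BKP hierarchy [20], the idea of a vanishing lemma [21], and Uhlenbeck's factorization of rational loops [22]. The main new steps concern the branch points. At a nonreal branch point the Lax pair is an elliptic system in $(y,s)$, which excludes an essential singularity. At a real branch point a Klein–Gordon estimate excludes any singularity.

Section 2 constructs rogue waves from spectral data (Theorem 1). Section 3 performs the scattering analysis with non-vanishing boundary conditions and shows that there are no others (Theorem 2). Section 4 gives the MI criterion (Theorem 3) and treats the CCSP equation (Theorem 4). Section 5 concludes.

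## 2. Darboux transformation

### 2.1. Spectral curve

The spectral curve of the plane wave is $\lambda^2=R(z^2)$ (see (12) below), where

$$R(w)=w-\kappa\sum_{j=1}^n\frac{\alpha_j^2w}{w-\beta_j^2},\qquad R'(w)=1+\kappa\sum_{j=1}^n\frac{\alpha_j^2\beta_j^2}{(w-\beta_j^2)^2}.$$

The rational function $R$ has degree $n+1$. Put $E_0=\max_{w\le0}R(w)$.

**Lemma 1.** The zeros of $R$ are real and simple. A nonreal critical point of $R$ has a nonreal critical value. Real critical values occur only for $\kappa=-1$. If $E$ is a real critical value, or if $E<E_0$, then all roots of $R(w)=E$ are real.

*Proof.* The function $R(w)/w$ is strictly monotone between its poles, has $n$ simple real zeros, and equals $\sigma\neq0$ at $w=0$. Next,

$$\operatorname{Im}R(w)=\operatorname{Im}w\,\Big(1+\kappa\sum_j\alpha_j^2\beta_j^2|w-\beta_j^2|^{-2}\Big).$$

For $\kappa=1$ the bracket is positive and $R'>0$ on the real axis, which gives all the claims.

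Let $\kappa=-1$. At a nonreal zero of $R'$ the bracket is negative, by the strict triangle inequality. For real $E$, the function $R-E$ has an odd number of zeros in each of the $n-1$ intervals between its poles. A real multiple root accounts for the remaining two zeros. So do the two roots in $(-\infty,\min\beta_j^2)$ that exist when $E<E_0$. ∎

### 2.2. Spectral data

Let $z_*\ne0$ and $\zeta=z-z_*$, and let $\mathcal O$ denote the holomorphic germs at $z_*$. A *lattice* at $z_*$ is a linear space $L$ of meromorphic germs with $\zeta^M\mathcal O\subset L\subset\zeta^{-M}\mathcal O$ for some $M$. Its *index* is $M-\dim(L/\zeta^M\mathcal O)$. Thus $\zeta^k\mathcal O$ has index $k$, and a smaller lattice has a larger index.

Germs at $z_*$ and at $-z_*$ are paired by

$$(g,\tilde g)=\operatorname*{Res}_{z=z_*}g(z)\tilde g(-z)\frac{\mathrm dz}{z}.$$

The annihilator of a lattice of index $k$ is a lattice of index $-k$. We write $g^\sharp(z)=\overline{g(-\bar z)}$ and

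$$Z=\{z:\ R'(z^2)=0,\ z^2\notin\mathbb R\}.$$

A family of lattices $(L_{z_*})_{z_*\in Z}$ is *admissible* if

- (A1) each $L_{z_*}$ has index $0$ and is invariant under multiplication by $R(z^2)$;
- (A2) $(L_{z_*},L_{-z_*})=0$;
- (A3) $L_{-\bar z_*}=L_{z_*}^\sharp$.

The lattices at the points of $Z$ in the first quadrant may be chosen freely subject to (A1), and they determine the others.

**Problem 1.** For given $p\in\mathbb R^2$, find a rational function $\mu(z)=1+\mu_1z^{-1}+\mu_2z^{-2}+\cdots$, with poles only in $Z$, such that the germ of $\chi=\mu\,\mathrm e^{\mathrm i\varphi}$ at each $z_*\in Z$ lies in $L_{z_*}$.

By (A1), this is a square system of $M|Z|$ linear equations for the principal parts of $\mu$. After removal of the factors $\mathrm e^{\mathrm i\varphi(z_*)}$, its coefficients are polynomials in $p$. Section 3 shows that $\mu$ is the first row of a Darboux matrix applied to the plane wave eigenvector.

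**Theorem 1.** For every admissible family, Problem 1 has a unique solution at every $p\in\mathbb R^2$, and

$$q_j=q_j^0\,\mu(\beta_j),\qquad \rho=1+\mathrm i\mu_{1,y},\qquad x=y-\frac\kappa2|\alpha|^2s+\mathrm i\mu_1,\qquad t=-s \tag{6}$$

is a rogue wave. The functions $u_j$ and $\rho$ are rational in $(y,s)$, have no real poles, and satisfy (5) with $a=2$. Different families give different rogue waves.

The proof needs two lemmas.

**Lemma 2.** Let $z_*^2$ be nonreal, let $L$ be a lattice at $z_*$ of index $k$, and take $M>|k|$. For large $r$, a germ $\sum_{j\ge-M}c_j\zeta^j$ lies in $\mathrm e^{-\mathrm i\varphi}L$ if and only if

$$c_i=\sum_{j=k}^{M-1}G_{ij}(p)\,c_j\qquad(-M\le i<k), \tag{7}$$

where $G_{ij}=O(r^{i-j})$ and $\nabla G_{ij}=O(r^{i-j-1})$. In particular, if germs in $\mathrm e^{-\mathrm i\varphi}L$ tend to $1$ coefficientwise as $r\to\infty$, then $k\le0$.

*Proof.* Choose a basis $g_l=\zeta^{n_l}+\cdots$ of $L/\zeta^M\mathcal O$ with distinct orders $n_l$. Put $X_*=\varphi'(z_*)=s+y/z_*^2$. Since $z_*^2$ is nonreal, $|X_*|$ is comparable to $r$.

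The coefficient of $\zeta^j$ in $\mathrm e^{-\mathrm i(\varphi(z)-\varphi(z_*))}g_l$ is a polynomial in $p$ with leading part $(-\mathrm iX_*)^{j-n_l}/(j-n_l)!$. It is zero if $j<n_l$. The minor of these coefficients on the columns $j=k,\dots,M-1$ therefore has leading part

$$(-\mathrm iX_*)^K\det\big[1/(j-n_l)!\big],\qquad K=\sum j-\sum n_l.$$

Multiplying row $l$ by $(M-1-n_l)!$ turns the last determinant into a Vandermonde determinant in the numbers $M-1-n_l$. So it is nonzero.

Replacing column $j$ by column $i$ gives a polynomial of degree at most $K+i-j$. Cramer's rule now gives (7) and the bounds. If $k>0$, then (7) with $i=0$ forces $c_0\to0$, which proves the last claim. ∎

**Lemma 3.** If $\mu$ satisfies the conditions of Problem 1 with $\mu(\infty)=0$ in place of $\mu(\infty)=1$, then $\mu=0$.

*Proof.* By (A3), the space of such functions is invariant under $\sharp$, so we may assume $\mu=\mu^\sharp$. Define $h(z^2)=\mu(z)\mu(-z)=\chi(z)\chi(-z)$. Then $h$ is a real rational function, and $h(z^2)=|\mu(z)|^2$ for real $z$. By (A2), the form $h(z^2)\,\mathrm dz/z$ has no residues on $Z$. Hence $h(0)=h(\infty)=0$.

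For $\operatorname{Im}E>0$ define

$$H(E)=\sum_{R(w)=E}\operatorname{sgn}(\operatorname{Im}w)\,\frac{h(w)}{wR'(w)}.$$

No root crosses the real axis, so $H$ is holomorphic except possibly at critical values. Consider the roots that merge at a critical point $z_*^2$. The negative Laurent coefficients of their contribution are multiples of the pairings $\big((R(z^2)-R(z_*^2))^m\chi,\chi\big)$, $m\geq0$. These vanish by (A1) and (A2). So $H$ is holomorphic in the upper half-plane.

At infinity $H=O(E^{-2})$, and at real critical values $H$ has integrable singularities. Cauchy's theorem gives

$$\int_{\mathbb R}H(E+\mathrm i0)\,(E+\mathrm i0-E_0)^{1/2}\,\mathrm dE=0. \tag{8}$$

For real $E$, a real root contributes $h(w)/(w|R'(w)|)$ to $H(E+\mathrm i0)$, and a conjugate pair contributes an imaginary number. For $E<E_0$ all roots are real, so the integrand of (8) is imaginary. For $E>E_0$ all real roots are positive, so $\operatorname{Re}H\ge0$. The real part of (8) therefore forces $h$ to vanish on an interval of the positive axis. Thus $\mu=0$. ∎

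*Proof of Theorem 1.* By Lemma 3, the linear system is invertible at every real $p$. Hence $\mu$ is unique, $\mu=\mu^\sharp$, and $\mu$ is rational in $p$ without real poles.

*Decay.* Apply (7) with $k=0$ at each point of $Z$. There each $c_j$ with $j\ge0$ equals $\delta_{j0}$ plus a fixed linear combination of the principal parts at the other points. The system is thus an $O(r^{-1})$ perturbation of the identity. For $i<0$ it gives $c_i=O(r^i)$ and $\nabla c_i=O(r^{-2})$. Away from $Z$ we obtain $\mu-1=O(r^{-1})$ and $\nabla\mu=O(r^{-2})$.

The residue theorem for $\chi(z)\chi(-z)\,\mathrm dz/z$ gives $\mu(0)^2=1$. By continuity and decay, $\mu(0)=1$. The function $(\mu(z)\mu(-z)-1)/z$ is then regular at $0$, vanishes at $\infty$ and has no residues. Its coefficients of $\zeta^i$ with $i\le-2$ are $O(r^{-2})$. Taking $z=\beta_j$ gives $|u_j|^2-1=O(r^{-2})$. This proves (5) with $a=2$.

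*The equations.* Derivatives of $\chi$ in $p$ satisfy the same lattice conditions as $\chi$. The function

$$\mathrm e^{-\mathrm i\varphi}(\chi_{ys}-\chi)=\mu_{ys}+\mathrm iz\mu_y-\mathrm iz^{-1}\mu_s$$

is regular at $z=0$ and equals $\mathrm i\mu_{1,y}$ at $\infty$. By Lemma 3,

$$\mu_{ys}+\mathrm iz\mu_y-\mathrm iz^{-1}\mu_s=(\rho-1)\mu. \tag{9}$$

Here $\rho$ is real because $\mu=\mu^\sharp$. Setting $z=\beta_j$ gives $q_{j,ys}=\rho q_j$.

The forms $R(z^2)\chi(z)\chi(-z)\,\mathrm dz/z$ and $\chi_s(z)\chi_s(-z)\,\mathrm dz/z$ have no residues on $Z$ or at $0$. The residue theorem gives, respectively,

$$-\kappa|q|^2=2\mu_2-\mu_1^2-\kappa|\alpha|^2,\qquad 2\mu_2-\mu_1^2=2\mathrm i\mu_{1,s}.$$

Hence $\kappa(|q|^2-|\alpha|^2)=-2\mathrm i\mu_{1,s}$. This yields the second equation of (2) and the formula for $x$.

*Different families.* Expanding (9) at $\infty$ expresses $\mu_{k+1,y}$ through $\rho$, $\mu_k$ and $\mu_{k-1}$. Since $\mu_{k+1}\to0$ as $r\to\infty$, the function $\rho$ determines $\mu$. For large $M$, the lattice $\operatorname{span}_p\{\chi(p;\cdot)\}+\zeta^M\mathcal O$ is contained in $L_{z_*}$. It has index at most $0$ by Lemma 2, so it equals $L_{z_*}$. Thus $\mu$ determines the family. ∎

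## 3. Scattering analysis with non-vanishing boundary conditions

In this section $(q,\rho)$ is an arbitrary rogue wave, and we may assume $a<2$.

### 3.1. Jost solutions

Choose smooth real functions $\vartheta_j=-\vartheta_{-j}$ that equal the principal argument of $u_j$ outside a large disc. Put

$$\Gamma=\operatorname{diag}\big(1,1,\mathrm e^{\mathrm i(\varphi(\beta_j)+\vartheta_j)}\big),\qquad (\chi,\eta,f)^{\mathrm T}=\Gamma\Psi.$$

Then (3) becomes

$$\Psi_y=(U+B_1)\Psi,\qquad \Psi_s=(V+B_2)\Psi. \tag{10}$$

Here $U(\lambda)$ and $V(\lambda)$ are the constant matrices given by the plane wave, $B_2$ is independent of $\lambda$, and $B_1$ is affine in $1/\lambda$. By (5), the coefficients of $B_1$, $B_2$ and $\partial_yB_2$ are $O(r^{-a})$. For the last of these we use

$$u_{j,ys}+\mathrm i\beta_ju_{j,y}-\mathrm i\beta_j^{-1}u_{j,s}=(\rho-1)u_j. \tag{11}$$

If $\lambda^2=R(z^2)\neq0$, substitution gives

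$$v(z)=\Big(1,\ \frac{\mathrm iz}{\lambda},\ \frac{\alpha_jz}{\lambda(z+\beta_j)}\Big)^{\mathrm T},\qquad Vv=\mathrm izv,\qquad Uv=-\frac{\mathrm i}{z}v. \tag{12}$$

In particular $UV=VU=\mathbb I$. Let $\mathcal C$ be the finite set of $\lambda$ for which $\lambda^2$ is a critical value of $R$. For $\lambda\notin\mathcal C\cup\{0\}$ there are $2n+2$ distinct roots $z$. Since $\langle v(z),v(-z)\rangle=2z^2R'(z^2)/\lambda^2$, the spectral projectors of $V$ are

$$\Pi_z=\frac{\lambda^2}{2z^2R'(z^2)}\,v(z)\,\langle v(-z),\cdot\,\rangle. \tag{13}$$

They stay bounded as $\lambda\to0$, because the zeros of $R$ are simple. They also stay bounded as $\lambda\to\infty$. In that limit either $z\sim\pm\lambda$, or $z+\beta_j$ is of order $\lambda^{-2}$ for some $j$ and $R'$ is of order $\lambda^4$.

We call $m$ a *$z$-solution* if $m\,\mathrm e^{\mathrm i\varphi(z)}$ solves (10).

**Lemma 4.** For $\lambda\notin\mathcal C\cup\{0\}$ there is a unique matrix $F(p;\lambda)$ with

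$$F_y=[U,F]+B_1F,\qquad F_s=[V,F]+B_2F,\qquad F\to\mathbb I\quad(r\to\infty).$$

It preserves $\langle\cdot,\cdot\rangle$ and extends holomorphically to $\lambda\in(\mathbb C\cup\{\infty\})\setminus\mathcal C$. On compact subsets of this domain, $F$ is bounded and tends to $\mathbb I$ uniformly.

*Proof. Uniqueness.* If $F$ is one such matrix, any other solution of the two equations is $F\mathrm e^{yU+sV}N\mathrm e^{-yU-sV}$ with $N$ constant. No nonzero exponential tends to $0$ in two opposite directions. So convergence to $\mathbb I$ as $y\to\pm\infty$ already forces $N=\mathbb I$. The inverse adjoint of $F$ has the same properties as $F$, so $F$ preserves the form.

*Existence.* Fix a root $z$. Let $\Pi^-$ be the sum of the $\Pi_{z'}$ with $\operatorname{Im}z'\ge\operatorname{Im}z$, and let $\Pi^+=\mathbb I-\Pi^-$. For fixed $y$, consider

$$m=v+\int_{-\infty}^s\mathrm e^{(V-\mathrm iz)(s-s')}\Pi^-B_2m\,\mathrm ds'-\int_s^\infty\mathrm e^{(V-\mathrm iz)(s-s')}\Pi^+B_2m\,\mathrm ds'. \tag{14}$$

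Its bounded solutions are exactly the bounded solutions of $m_s=(V-\mathrm iz+B_2)m$ that tend to $v$ as $s\to-\infty$. We have $\|B_2(y,\cdot)\|_{L^1}=O(|y|^{1-a})$. So for $|y|\ge Y$, with $Y$ large, (14) is a contraction and

$$\sup_s|m-v|\le C|v|\,|y|^{1-a}. \tag{15}$$

Take this solution at $y=Y$ and extend it to a $z$-solution on the plane. Since $B_1\to0$ as $s\to\pm\infty$, on each bounded $y$-interval $m$ is bounded and

$$m(y,s)-\mathrm e^{(U+\mathrm i/z)(y-Y)}m(Y,s)\to0\qquad(s\to\pm\infty)$$

uniformly. Hence $m\to v$ as $s\to-\infty$ for every $y$, and (15) holds for all $|y|\ge Y$. As $s\to+\infty$, (14) and the last display give

$$m=\sum_{\operatorname{Im}z'=\operatorname{Im}z}c_{z'}\,\mathrm e^{\mathrm i(\varphi(z')-\varphi(z))}v(z')+o(1)$$

with constants $c_{z'}$. Using (15) for both $y\to+\infty$ and $y\to-\infty$, we find $c_{z'}=\delta_{zz'}$. Thus $m\to v$ as $r\to\infty$. Define $F$ by $Fv(z)=m$ for each root $z$.

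*Analyticity.* The constants $C$ and $Y$ depend on $\lambda$ only through bounds for the projectors. Together with the $y$-equation, (15) therefore bounds $F$ on $\mathbb R^2$, uniformly for $\lambda$ away from $\mathcal C\cup\{0\}$.

If $\lambda_k\to\lambda$, any limit of $F(\cdot;\lambda_k)$ tends to $\mathbb I$ as $y\to\pm\infty$. By uniqueness, $F$ is continuous in $\lambda$. The Neumann series of (14) is holomorphic wherever the ordering of the numbers $\operatorname{Im}z'$ is locally constant. The remaining set is locally a finite union of analytic arcs, so Morera's theorem applies. The singularity at $\infty$ is removable.

*The point $\lambda=0$.* Let $D$ be a small disc about $0$. For $|y|\ge Y$, (15) shows that $F$ is holomorphic in $D$. Suppose this holds at $y=y_0$, and write $F_0=F(y_0,\cdot)$. By the maximum principle, $F_0^{\pm1}$ is bounded in $D$ by a constant independent of $y_0$ and $s$.

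The matrix $F_0^{-1}F(y,\cdot)$ solves the $s$-equation with $B_2$ replaced by $F_0^{-1}(B_2(y,\cdot)-B_2(y_0,\cdot))F_0$. This potential has $L^1$ norm $O(|y-y_0|)$. So for $|y-y_0|$ below a fixed number, (14) bounds $F(y,\cdot)$ uniformly in $D\setminus\{0\}$. Finitely many steps remove the singularity for all $y$.

Uniform convergence follows from Vitali's theorem and the maximum principle. ∎

Now fix $\lambda_0\in\mathcal C$ and a root $z_0$ of $R(z^2)=\lambda_0^2$. For $z$ near $z_0$, let $\lambda(z)$ be the branch of $\sqrt{R(z^2)}$ near $\lambda_0$. The $z$-solution

$$m(p;z)=F(p;\lambda(z))\,v(z)$$

is holomorphic for $z\ne z_0$. We next determine its singularity.

### 3.2. Nonreal branch points

Let $z_0,z_1,\dots$ be the distinct roots at $\lambda_0$. Let $\Pi^l(\lambda)$ be the Riesz projector of $V$ for the eigenvalues near $\mathrm iz_l$.

**Lemma 5.** If $\lambda_0^2\notin\mathbb R$, then $m$ has at most a pole at $z_0$, and each $F\Pi^lF^{-1}$ is holomorphic at $\lambda_0$.

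*Proof.* No $z_l^2$ is real. The pairs $(\operatorname{Im}z_l,\operatorname{Im}z_l^{-1})$ are distinct, since otherwise $z_{l'}=-\bar z_l$ and $\lambda_0^2$ would be real. So there is a direction $e$ in the $p$-plane for which the numbers $\operatorname{Im}\partial_e\varphi(z_l)$ are distinct. Along lines in this direction, write (10) as $\Psi'=(A_e+B_e)\Psi$ with $A_e$ constant.

For $l\ne0$, the spectrum of $A_e-\mathrm i\partial_e\varphi(z)$ on the range of $\Pi^l$ stays away from the imaginary axis. Since $m$ is bounded, $\Pi^lm$ is the convolution of $\Pi^lB_em$ along these lines with an exponentially decaying kernel.

For $l=0$, put $K=U/(\mathrm iz)$. From $UV=\mathbb I$ we get

$$(\partial_y+K\partial_s)\,\Pi^0m=\Pi^0(B_1+KB_2)m.$$

On the range of $\Pi^0$, the spectrum of $K$ is close to the nonreal number $-z_0^{-2}$. The operator is therefore elliptic, with fundamental solution $\pm(2\pi\mathrm i)^{-1}(s-Ky)^{-1}\Pi^0$. This follows from the scalar Cauchy kernel by functional calculus. Convolution with this kernel sends $O(r^{-a})$ to $O(r^{1-a})$. A homogeneous solution that tends to $0$ vanishes, because its Fourier transform is supported at the origin.

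Altogether, with $B=(B_1,B_2)$,

$$m=v+\mathcal G_z(Bm).$$

Here $\mathcal G_z$ is holomorphic in a full neighbourhood of $z_0$, and sends $O(r^{-a})$ functions to functions tending to $0$. Choose a compactly supported smooth cutoff $\theta$ such that $\mathcal G_z(1-\theta)B$ has norm at most $1/2$ on bounded continuous functions.

For $c\in\mathbb C^{2n+2}$, let $m_c$ be the $z$-solution with $m_c(0)=c$. Consider the equations

$$m_c(p)=\Big[\big(\mathbb I-\mathcal G_z(1-\theta)B\big)^{-1}\big(v+\mathcal G_z\theta Bm_c\big)\Big](p),\qquad p\in\mathbb R^2.$$

They are affine in $c$, with coefficients holomorphic at $z_0$. For $z\ne z_0$ they are solved by $c=m(0;z)$. There is no other solution, since the equations imply $m_c\to v$, and this determines a $z$-solution as in Lemma 4. Choose $2n+2$ scalar equations that are independent at one value of $z$. By Cramer's rule, $m(0;z)$ is meromorphic at $z_0$. Hence so is $m(p;z)$.

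For the second claim we use the roughness theorem [23]: an exponential dichotomy on the line persists, with uniform constants, under perturbations that are small in the supremum norm. Take a line in the direction $e$ far from the origin, and a real $\gamma$ different from all the numbers $-\operatorname{Im}\partial_e\varphi(z_l)$. On this line, $\Psi'=(A_e-\gamma+B_e)\Psi$ has a dichotomy, uniformly for $\lambda$ near $\lambda_0$.

For $\lambda\ne\lambda_0$ the matrices $F^{\pm1}$ are bounded. So the dichotomy projection is the sum of the $F\Pi^lF^{-1}$ with $-\operatorname{Im}\partial_e\varphi(z_l)<\gamma$. Varying $\gamma$, we see that each $F\Pi^lF^{-1}$ is bounded near $\lambda_0$, hence holomorphic. System (10) carries this conclusion to all $p$. ∎

### 3.3. Real branch points

**Lemma 6.** If $\lambda_0^2\in\mathbb R$, then $m$ is holomorphic at $z_0$.

*Proof.* By Lemma 1, $\kappa=-1$ and $z_0$ is real or imaginary. In particular $a>3/2$. Since $VU=\mathbb I$, system (10) implies $\Psi_{ys}=(\mathbb I+W)\Psi$ with $W=O(r^{-a})$. Hence

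$$P_zm=Wm,\qquad P_z=\partial_y\partial_s+\mathrm iz\partial_y-\mathrm iz^{-1}\partial_s.$$

For nonreal $z$, the symbol of $P_z$ vanishes at real frequencies only at $(0,0)$ and $2\operatorname{Re}z\,(|z|^{-2},-1)$. So bounded solutions of $P_z\nu=0$ are trigonometric polynomials.

*An a priori bound.* Fix $b>0$ with $b\ne|z_0|$, and put $X=bs+y/b$ and $\tau=bs-y/b$. Then $\varphi=kX+\omega\tau$, where $k=\frac12(z/b-b/z)$ and $\omega=\frac12(z/b+b/z)$. After a Fourier transform in $X$,

$$-P_z=(\partial_\tau+\mathrm i\omega)^2+\Delta^2,\qquad \Delta^2=(\xi+k)^2+1.$$

We have $|\operatorname{Im}k|\ne1$ at $z_0$. So $|\Delta|$ is comparable to $1+|\xi|$, uniformly for $z$ near $z_0$.

Given $g$, solve $(\partial_\tau+\mathrm i\omega\mp\mathrm i\Delta)n_\pm=-\hat g$ for each $\xi$. Integrate from whichever end of the $\tau$-axis gives $|n_\pm|\le\int|\hat g|\,\mathrm d\tau$. Then $\hat\nu=(n_+-n_-)/(2\mathrm i\Delta)$ solves $P_z\nu=g$, and

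$$\sup_\tau\|\nu\|_{H^1_X}\le C\int\|g\|_{L^2_X}\,\mathrm d\tau.$$

Take $g=Wm$. The right side is finite because $a>3/2$. For nonreal $z\neq z_0$, the difference $m-v-\nu$ is a trigonometric polynomial that tends to $0$ as $X\to\infty$, so it vanishes.

The part of $Wm$ outside a large disc contributes at most a small multiple of $\|m\|_\infty$. Inside the disc, $|m|\le C|m(0)|$ by (10). Therefore

$$\|m\|_\infty+\sup_\tau\|m-v\|_{H^1_X}\le C\big(1+|m(0;z)|\big). \tag{16}$$

Suppose the singularity is not removable. Then $|m(0;z)|\to\infty$ along a sequence of nonreal $z\to z_0$. Dividing by $|m(0;z)|$ and using (16), we obtain in the limit a nonzero $z_0$-solution $m_\infty$ with $\sup_\tau\|m_\infty\|_{H^1_X}<\infty$. We show that this is impossible.

*Real $z_0$.* The function $\Psi=m_\infty\mathrm e^{\mathrm i\varphi}$ and its gradient are bounded in $L^2_X$, and $\Psi_{\tau\tau}-\Psi_{XX}+\Psi=-W\Psi$. With $\Delta_0=(1+\xi^2)^{1/2}$, put

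$$N_\pm=\mathrm e^{\mp\mathrm i\Delta_0\tau}(\partial_\tau\pm\mathrm i\Delta_0)\hat\Psi.$$

Then $\|\partial_\tau N_\pm\|_2\le C\tau^{-a}\|\Psi\|_2$ for large $\tau$. So $N_\pm$ converge in $L^2$ as $\tau\to\infty$.

On the other hand, (10) gives $(\mathrm i\xi-A_X)\hat\Psi\to0$ and $(\partial_\tau-A_\tau)\hat\Psi\to0$ in $L^2$, with constant matrices $A_X$ and $A_\tau$. Thus $\hat\Psi$ and $\partial_\tau\hat\Psi$ tend to $0$ in $L^2$ on compact sets that avoid finitely many $\xi$. The limits of $N_\pm$ are therefore zero. Consequently $N=\|N_+\|_2+\|N_-\|_2$ is bounded and satisfies

$$N(\tau)\le C\int_\tau^\infty\tau'^{-a}N(\tau')\,\mathrm d\tau'.$$

So $N=0$ for large $\tau$, and $m_\infty=0$.

*Imaginary $z_0=\mathrm i\delta$.* Let $\delta>0$; for $\delta<0$ reverse the direction of $y$. After a Fourier transform in $s$, the equation $P_{z_0}\nu=g$ reads

$$\hat\nu_y=\frac{\xi}{\delta(\xi+\mathrm i\delta)}\hat\nu+\frac{\hat g}{\mathrm i(\xi+\mathrm i\delta)}.$$

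The first coefficient has nonnegative real part. Integration from $y=+\infty$ gives a solution with $\|\nu(y)\|_{H^1_s}\le C\int_y^\infty\|g\|_{L^2_s}\,\mathrm dy'$.

For $g=Wm_\infty$, the difference $m_\infty-\nu$ is constant and tends to $0$ as $X\to+\infty$, so it vanishes. For large $y$ this gives

$$\sup_s|m_\infty(y,s)|\le C\int_y^\infty y'^{\,1/2-a}\sup_s|m_\infty(y',s)|\,\mathrm dy'.$$

Again $m_\infty=0$. ∎

### 3.4. Scattering data and inverse scattering

**Theorem 2.** Every rogue wave is given by (6) for exactly one admissible family. Its Lax pair (3) is obtained from that of the plane wave by a Darboux matrix $\mathbf T(p;\lambda)$. This matrix is rational in $\lambda$, equals $\mathbb I$ at $\infty$, tends to $\mathbb I$ as $r\to\infty$, and has poles only where $\lambda^2\in R(Z^2)$.

*Proof. The Darboux matrix.* Let $\Gamma_0$ be $\Gamma$ with $\vartheta_j=0$. Then $\mathbf T=\Gamma F\Gamma_0^{-1}$ intertwines the two Lax pairs and tends to $\mathbb I$. By (13) and $\lambda\,\mathrm d\lambda=zR'(z^2)\,\mathrm dz$,

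$$F\frac{\mathrm d\lambda}{\lambda}=\sum_zm(z)\langle v(-z),\cdot\,\rangle\frac{\mathrm dz}{2z},$$

where the sum runs over the roots. The sum of a holomorphic differential over merging sheets is holomorphic. So Lemmas 4–6 show that $\mathbf T$ is rational with the stated poles.

At $\lambda=\infty$ the $y$-equation gives $\mathbf T_y=0$. Hence $\mathbf T=\mathbb I+\mathbf T_1/\lambda+\cdots$. The $(\eta,f_j)$ entry of the $s$-equation at order $\lambda^0$ gives

$$(\mathbf T_1)_{\chi j}=-\tfrac\kappa2(q_{-j}-q^0_{-j}). \tag{17}$$

*The function $\mu$.* System (10) is invariant under $\lambda\mapsto-\lambda$ together with a change of sign of all components but the first. By uniqueness, the first component of $m$ depends on $z$ alone. It equals

$$\mu(z)=\mathbf T_{\chi\chi}+\frac{\mathrm iz}{\lambda}\mathbf T_{\chi\eta}+\sum_{\pm j}\frac{z\,q_j^0}{\lambda(z+\beta_j)}\mathbf T_{\chi j}.$$

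This function is bounded near $z=0$, and $\mu(\infty)=1$. Near any other zero or pole $z'$ of $R(z^2)$ it is $O(|z-z'|^{-1/2})$, so the singularity is removable. By Lemmas 5 and 6, $\mu$ is rational, and its poles lie over nonreal critical values.

As $z\to-\beta_j$ we have $\lambda^2(z+\beta_j)\to\kappa\alpha_j^2\beta_j/2$. With (17) this gives $\mu(-\beta_j)=u_{-j}$ for every $j$.

*The lattices.* Let $z_0$ lie over $\lambda_0\in\mathcal C$ with $\lambda_0^2$ nonreal, and put $\Psi=m\,\mathrm e^{\mathrm i\varphi}$. Let $L_{z_0}$ be the module spanned by the components of $\Psi(p;z)$ over the holomorphic germs $b(\lambda)$ at $\lambda_0$.

This module does not depend on $p$, because the fundamental matrix of (10) is holomorphic and invertible at $\lambda_0$. It is finitely generated. It has full rank, because the vectors $\Psi(z)$ on the sheets merging at $z_0$ are independent for $\lambda\ne\lambda_0$. So it is a lattice. It is invariant under $R(z^2)$ and contains $\mu\,\mathrm e^{\mathrm i\varphi}$.

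Summing over the sheets that merge at $z_0$, we get

$$F\Pi^0F^{-1}\frac{\mathrm d\lambda}{\lambda}=\sum_z\Psi(z)\langle\Psi(-z),\cdot\,\rangle\frac{\mathrm dz}{2z}.$$

The left side is holomorphic by Lemma 5. Multiplying by $b(\lambda)$ and taking the residue gives $(L_{z_0},L_{-z_0})=0$. So the two indices have a nonnegative sum. Since $\mu\to1$ on small circles about $\pm z_0$, Lemma 2 shows that neither index is positive. Both are therefore zero.

If $R'(z_0^2)\ne0$, then $\lambda$ is a local coordinate at $z_0$. In that case $L_{z_0}=\mathcal O$, and $\mu$ has no pole there.

Finally, conjugating the components and replacing $j$ by $-j$ sends solutions at $\lambda$ to solutions at $\bar\lambda$, and sends $v(z)$ to $v(-\bar z)$. Uniqueness in Lemma 4 then gives (A3).

Thus $(L_{z_*})_{z_*\in Z}$ is admissible and $\mu$ solves Problem 1. Since $u_j=\mu(\beta_j)$ and $q_{j,ys}=\rho q_j$, the rogue wave is (6). The family is unique by Theorem 1. ∎

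## 4. Modulational instability analysis and rogue waves

### 4.1. Baseband instability

Linearize (11) and the second equation of (2) at the plane wave. Take the perturbation of $\rho$ proportional to $\mathrm e^{\mathrm iK(y+ws)}$, with $K$ real. The response of $\operatorname{Re}u_j$ is this perturbation multiplied by $\beta_j^2w/\big((w-\beta_j^2)^2-\beta_j^2K^2w^2\big)$. The dispersion relation is therefore

$$1+\kappa\sum_{j=1}^n\frac{\alpha_j^2\beta_j^2}{(w-\beta_j^2)^2-\beta_j^2K^2w^2}=0.$$

There is *baseband MI* if some root $w(K)$ has a nonreal limit as $K\to0$. These limits are the zeros of $R'$. So baseband MI is equivalent to $Z\ne\emptyset$.

Let $\mathrm{Gr}_d$ be the set of lattices of index $0$, in a variable $\epsilon$, that are invariant under $\epsilon^d$. This is the affine Grassmannian of $\mathrm{SL}_d$ [24].

**Theorem 3.** Let $w_1,\dots,w_k$ be the zeros of $R'$ in the upper half-plane, with multiplicities $d_1-1,\dots,d_k-1$. The rogue waves correspond bijectively to

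$$\mathrm{Gr}_{d_1}\times\cdots\times\mathrm{Gr}_{d_k}.$$

A nontrivial rogue wave exists if and only if there is baseband MI. For $\kappa=1$ this is always the case, and $\sum_l(d_l-1)=n$.

*Proof.* At $\sqrt{w_l}$, choose the coordinate $\epsilon$ with $R(z^2)-R(w_l)=\epsilon^{d_l}$. Then (A1) says that the lattice belongs to $\mathrm{Gr}_{d_l}$, and Theorems 1 and 2 give the bijection. For $d\geq2$, the set $\mathrm{Gr}_d$ has more than one point, as the description below shows. For $\kappa=1$, none of the $2n$ zeros of $R'$ is real. ∎

The lattices can be listed explicitly. Choose integers $k_0,\dots,k_{d-1}$ with sum zero. Put $n_i=i+dk_i$ and $\mathcal S=\bigcup_i\{n_i,n_i+d,n_i+2d,\dots\}$. Then take the module over holomorphic germs in $\epsilon^d$ generated by

$$\epsilon^{n_i}+\sum_{m>n_i,\ m\notin\mathcal S}c_{im}\epsilon^m,\qquad i=0,\dots,d-1,$$

with arbitrary $c_{im}\in\mathbb C$. By reduction to echelon form, each element of $\mathrm{Gr}_d$ occurs exactly once.

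For $d=2$ we have $\{n_0,n_1\}=\{-N,N+1\}$ with $N\ge0$. This gives the rogue waves of order $N$, with $N$ complex parameters. For $n=1$ these are all the focusing rogue waves, and there are no nontrivial defocusing ones.

**Example.** Let $w$ be a nonreal zero of $R'$, and put $X=s+y/w$ and $D=\operatorname{Re}w/(\operatorname{Im}w)^2$. The equation $\operatorname{Im}R'(w)=0$ makes $\operatorname{Re}w$ a convex combination of the $\beta_j^2$, so $D>0$.

Take $L_{z_*}=\mathbb C\big(\zeta^{-1}+\frac1{2z_*}\big)+\zeta\mathcal O$ at the four points with $z_*^2\in\{w,\bar w\}$, and $L_{z_*}=\mathcal O$ elsewhere. Expanding at these four points shows that Problem 1 is solved by

$$\mu(z)=\frac{\Big(X+\dfrac{2\mathrm iz}{z^2-w}\Big)\Big(\bar X+\dfrac{2\mathrm iz}{z^2-\bar w}\Big)+D}{|X|^2+D}.$$

Then (6) is the first-order rogue wave for any $n$ and either sign, with $\rho=1-2\partial_y\partial_s\ln(|X|^2+D)$.

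### 4.2. Rogue waves of the focusing and defocusing CCSP equation

For $n=2$, the Lax pair of [9], with its spectral parameter written as $2\lambda$, is

$$\Phi_y=-\frac1{2\lambda}\left(\mathrm i\rho\Sigma_3+\Sigma_3\mathbf V_{0,y}\right)\Phi,\qquad \Phi_s=\frac{\mathrm i}{2}\left(\lambda\Sigma_3+\mathbf V_0\right)\Phi, \tag{18}$$

$$\Sigma_3=\operatorname{diag}(1,1,-1,-1),\qquad \mathbf V_0=\begin{bmatrix}0&\kappa\mathbf Q^\dagger\\ \mathbf Q&0\end{bmatrix},\qquad \mathbf Q=\begin{bmatrix}q_1&q_2\\ \bar q_2&-\bar q_1\end{bmatrix}.$$

Let $\Sigma=\operatorname{diag}(1,1,\kappa,\kappa)$, and let $\Lambda$ be block diagonal with two blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. We use Theorem 1 and Proposition 1 of [9]. If $\Phi_1$ solves (18) at a nonreal $\lambda_1$ and $\Phi_1^\dagger\Sigma\Phi_1\ne0$, then the *elementary Darboux matrix*

$$\mathbf D=\mathbb I-\frac{\lambda_1-\bar\lambda_1}{\Phi_1^\dagger\Sigma\Phi_1}\left(\frac{\Phi_1\Phi_1^\dagger}{\lambda-\bar\lambda_1}-\frac{\Lambda\bar\Phi_1\Phi_1^{\mathrm T}\Lambda}{\lambda+\lambda_1}\right)\Sigma \tag{19}$$

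transforms (18) into a system of the same form. Its determinant is $b_{\lambda_1}=\frac{(\lambda-\lambda_1)(\lambda+\bar\lambda_1)}{(\lambda-\bar\lambda_1)(\lambda+\lambda_1)}$, and it has the symmetries

$$\Sigma\mathbf D(\bar\lambda)^\dagger\Sigma=\mathbf D(\lambda)^{-1},\qquad \Lambda\overline{\mathbf D(-\bar\lambda)}\Lambda^{-1}=\mathbf D(\lambda). \tag{20}$$

**Theorem 4.** Let $n=2$ and $A_j=|\alpha_j\beta_j|$.

1. For $\kappa=1$, the rogue waves form $\mathrm{Gr}_3$ if $A_1=A_2=|\beta_1^2-\beta_2^2|$. Otherwise they form $\mathrm{Gr}_2\times\mathrm{Gr}_2$.
2. For $\kappa=-1$, they form $\mathrm{Gr}_2$ if $|\beta_1^2-\beta_2^2|^{2/3}<A_1^{2/3}+A_2^{2/3}$. Otherwise the plane wave is the only one.
3. Every rogue wave is obtained from the plane wave by finitely many nonsingular transformations (19), at points with $\lambda_1^2\in R(Z^2)$.

*Proof.* (1) Shift $w$ by $(\beta_1^2+\beta_2^2)/2$ and put $2\delta=\beta_1^2-\beta_2^2$. The numerator of $R'$ becomes

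$$w^4+(A_1^2+A_2^2-2\delta^2)w^2+2\delta(A_1^2-A_2^2)w+\delta^4+\delta^2(A_1^2+A_2^2).$$

It has a double nonreal zero exactly when it equals $(w^2+c)^2$ with $c>0$. This means $A_1=A_2=2|\delta|$, with $c=3\delta^2$. Now apply Theorem 3.

(2) The function $R'$ has one simple real zero on each side of the interval between its poles. On that interval it is concave, with maximum

$$1-\frac{(A_1^{2/3}+A_2^{2/3})^3}{(\beta_1^2-\beta_2^2)^2}.$$

The other two zeros are nonreal exactly when this number is negative.

(3) We have $\mathbf V_0^2=\kappa|q|^2\mathbb I$ and $\Sigma_3\mathbf V_0=-\mathbf V_0\Sigma_3$. These Clifford relations show that (18) is the half-spin representation of (3).

On loops around its poles, the matrix $\mathbf T$ of Theorem 2 is close to $\mathbb I$ for large $r$. It therefore lifts through the double cover $\mathrm{SL}_4\to\mathrm{SO}_6$ to a single-valued matrix $\hat{\mathbf T}$ with $\hat{\mathbf T}(\infty)=\mathbb I$. Squares of entries of $\hat{\mathbf T}$ are polynomials in the entries of $\mathbf T$. So $\hat{\mathbf T}$ is rational in $\lambda$, and bounded in $p$ away from its poles. It intertwines the systems (18) of $q^0$ and $q$. It satisfies (20) by the uniqueness in Lemma 4.

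Multiply $\hat{\mathbf T}$ by scalar factors $b_{\lambda_1}$ to clear its poles in the lower half-plane, and call the result $\mathbf S$. Suppose $\det\mathbf S(\lambda_1)=0$ with $\operatorname{Im}\lambda_1<0$. Then $\lambda_1\neq-\bar\lambda_1$, and the kernel of $\mathbf S(\lambda_1)$ is spanned by solutions of the initial system (18). We claim that it contains a solution $\Phi_1\neq0$ with

$$|\Phi_1^\dagger\Sigma\Phi_1|\ge c\,|\Phi_1|^2\quad\text{on }\mathbb R^2,\qquad c>0.$$

For $\kappa=1$ any nonzero solution in the kernel will do. For $\kappa=-1$, the $s$-equation is a self-adjoint Dirac system with bounded potential. Each solution is then uniquely a sum of one that is square integrable near $+\infty$ and one that is square integrable near $-\infty$. This splitting is independent of $y$. The bounded matrix $\mathbf S(\lambda_1)$ respects it, so $\Phi_1$ can be taken square integrable at one end, say $+\infty$. From $(\Phi_1^\dagger\Sigma_3\Phi_1)_s=-\operatorname{Im}\lambda_1|\Phi_1|^2$ we get

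$$|\Phi_1^\dagger\Sigma_3\Phi_1|=|\operatorname{Im}\lambda_1|\int_s^\infty|\Phi_1|^2\,\mathrm ds'\ge c\,|\Phi_1|^2.$$

This proves the claim.

The matrix $\mathbf D$ built from $\Phi_1$ is thus smooth and bounded, and so are the coefficients of the transformed system. The residues of $\mathbf D^{-1}$ have ranges $\mathbb C\Phi_1$ and $\mathbb C\Lambda\bar\Phi_1$. These are annihilated by $\mathbf S(\lambda_1)$ and $\mathbf S(-\bar\lambda_1)$, respectively. Hence $\mathbf S\mathbf D^{-1}$ has the same properties as $\mathbf S$, now starting from the transformed system. Its determinant has two zeros fewer in the lower half-plane.

After finitely many steps the remaining matrix is holomorphic and invertible in the closed lower half-plane. By (20) it is holomorphic on the whole sphere, so it equals $\mathbb I$. ∎

**Remark 2.** The amplitudes and frequencies in [9] are twice ours, which does not change the conditions in Theorem 4. It is stated there that the characteristic equation has at most double roots, that the focusing equation has two types of rogue waves, and that the defocusing equation has one. Theorem 4 gives the exact range of these statements. For example, $\beta=(1,2)$ and $\alpha=(3,3/2)$ give a triple root in the focusing case. In the defocusing case, sufficiently small amplitudes admit no nontrivial rogue wave.

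## 5. Discussions and conclusions

We have classified the rogue waves of the $n$-component complex short pulse equation under the decay condition (5). Each is the nonsingular rational solution (6) of (2) for a unique admissible family, and each admissible family occurs. Baseband MI is therefore necessary and sufficient for their existence. For the CCSP equation, the elementary Darboux matrices of [9] generate them all.

The existence statements concern parametric solutions, which may have cusps or loops. The rationality and nonexistence statements cover classical solutions as well, by Remark 1.

We do not claim that the exponents $1$ and $3/2$ in (5) are optimal. Backgrounds excluded by (4), and equations with mixed signs of nonlinearity, are not treated. For mixed signs, the positivity used in Lemma 3 is no longer available.

## References

1. D. H. Peregrine, J. Austral. Math. Soc. Ser. B 25 (1983), 16–43.
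2. B. Guo, L. Ling, Q. P. Liu, Phys. Rev. E 85 (2012), 026607.
3. L. Ling, B. Guo, L.-C. Zhao, High-order rogue waves in vector nonlinear Schrödinger equations, arXiv:1311.2720.
4. F. Baronio, M. Conforti, A. Degasperis, S. Lombardo, M. Onorato, S. Wabnitz, Phys. Rev. Lett. 113 (2014), 034101.
5. F. Baronio, S. Chen, P. Grelu, S. Wabnitz, M. Conforti, Phys. Rev. A 91 (2015), 033804.
6. B.-F. Feng, Physica D 297 (2015), 62–75.
7. B.-F. Feng, L. Ling, Z. Zhu, Phys. Rev. E 93 (2016), 052227.
8. Y. Matsuno, J. Math. Phys. 52 (2011), 123702.
9. B.-F. Feng, L. Ling, Darboux transformation and solitonic solution to the coupled complex short pulse equation, arXiv:2111.00284.
10. A. V. Mikhailov, G. Papamikos, J. P. Wang, Physica D 325 (2016), 53–62.
11. L. Ling, B.-F. Feng, Z. Zhu, Multi-soliton, multi-breather and higher order rogue wave solutions to the complex short pulse equation, arXiv:1511.03544.
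12. J. Yang, Z.-N. Zhu, A coupled focusing-defocusing complex short pulse equation: multisoliton, breather, and rogue wave, arXiv:1710.04066.
13. A. Gkogkou, B. Prinari, B.-F. Feng, A. D. Trubatch, Stud. Appl. Math. 148 (2022), 918–963.
14. V. Caudrelier, A. Gkogkou, B. Prinari, Soliton interactions and Yang–Baxter maps for the complex coupled short-pulse equation, arXiv:2210.02265.
15. N. Liu, R. Wang, Soliton resolution for the coupled complex short pulse equation, arXiv:2505.22210.
16. Y. Liu, J. Wei, W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048.
17. D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, arXiv:1710.06568.
18. R. Beals, R. R. Coifman, Comm. Pure Appl. Math. 37 (1984), 39–90.
19. G. Wilson, J. Reine Angew. Math. 442 (1993), 177–204.
20. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Physica D 4 (1982), 343–365.
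21. X. Zhou, SIAM J. Math. Anal. 20 (1989), 966–986.
22. K. Uhlenbeck, J. Differential Geom. 30 (1989), 1–50.
23. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Math. 629, Springer, 1978.
24. A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.
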